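# Determinization of multiply nested word automata: a dichotomy for hereditary classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nested word automata can be determinized, but this fails once words carry two matchings. Determinization has been recovered for a few restricted classes, each by its own construction. For any number of matchings, we determine exactly which hereditary classes (those closed under deleting arches) admit determinization. They are the classes of bounded treewidth that exclude one pattern, which we call a comb. Over such a class, determinization costs a single exponential and deterministic automata capture monadic second-order logic. Over every other hereditary class, one fixed automaton has no deterministic equivalent. The result covers scope-bounded words and yields new determinizable classes, among them the mirror images of phase-bounded words and of ordered words.

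## 1 Introduction

A nested word is a word with a non-crossing matching of its positions, which records the calls and returns of a recursive computation. Alur and Madhusudan [1] showed that automata over nested words can be determinized, are closed under Boolean operations, and capture monadic second-order logic (MSO). Programs with several threads lead to words with several matchings, one per stack. Already with two matchings, automata cannot be determinized [8] or complemented [2].

Many restrictions have therefore been studied. For words with a bounded number of phases [8] and for ordered words [3, 10], automata can be complemented but not determinized. Determinization was proved for words with a bounded number of rounds [9], and then for the larger class of scope-bounded words [11]. Fratani, Maurras and Reynier [6] proved it for 2-wave words, which arise from linear indexed grammars. All these classes have bounded treewidth [5, 6, 12, 13], which accounts for their decidability properties. Treewidth does not explain why some of them admit determinization and others do not, and [6] points out how hard it has been to find classes that do.

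We answer this question for all *hereditary* classes, that is, classes closed under deleting arches. Bounds on rounds, scopes, phases or treewidth define hereditary classes, and so does the ordering of stacks. A *comb* is the following pattern, in which the two kinds of brackets belong to different matchings:

$$(\;[\;(\;[\;\cdots\;(\;[\quad )\;\cdots\;)\;)\quad ]\;\cdots\;]\;]$$

Our main result, Theorem 5, states that **a hereditary class admits determinization if and only if it has bounded treewidth and its combs have bounded size.** The heredity assumption is needed only for the "only if" direction. It cannot be dropped there, as 2-wave words show.

Combs underlie the counterexample of [8], and our lower bounds are fooling arguments of the usual kind. The main contribution is the converse, a single construction that works for every class avoiding the obstructions. As in [1], the automaton sends a summary of the past along each arch. Here the summarized region is chosen by a minimum cut computation, and the regions are arranged in a forest that anticipates the order of the returns. To keep the summaries finite, we use the mimicking networks of Hagerup, Katajainen, Nishimura and Ragde [7].

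Section 2 introduces words and patterns. Section 3 presents the automata, the main theorem and the lower bounds. Section 4 contains the determinization. Sections 5 and 6 give the consequences for logic and decidability, and Section 7 applies the theorem to known classes.

## 2 Words and matchings

**Nested words.** We write $[n]=\{1,\dots,n\}$. A *matching* on $[n]$ is a set of pairs $(p,p')$ with $p<p'$, called *arches*, no two of which cross or share a position. The position $p$ is a *call* and $p'$ is its *return*. The call is *pending at time $t$* if $p\le t<p'$. Later positions are called *younger*.

An *$s$-nesting* is a tuple $(M_1,\dots,M_s)$ of matchings on the same set $[n]$. As in [6], different matchings may share positions. We refer to $M_j$ as *stack $j$*. An *$s$-nested word* is a word of length $n$ together with an $s$-nesting on $[n]$. Its graph has vertex set $[n]$, and its edges are the arches and the *linear edges* $(t,t+1)$. This graph has degree at most $s+2$, and treewidth always refers to it.

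A class $\mathcal C$ of $s$-nestings is *hereditary* if deleting an arch from a member gives a member. The words *of* $\mathcal C$ are those, over any finite alphabet, whose nesting belongs to $\mathcal C$.

**Combs and grids.**

**Definition 1.** A *comb of order $m$* consists of arches $(p_a,p'_a)\in M_i$ and $(q_a,q'_a)\in M_j$, for $a\in[m]$ and two stacks $i\ne j$, such that

$$p_1<q_1<\dots<p_m<q_m<p'_m<\dots<p'_1<q'_m<\dots<q'_1 .$$

A *grid of order $m$* consists of a position $t$, of $m$ disjoint intervals of $[t]$, and of $m$ edge-disjoint connected subgraphs, called *threads*. Every thread meets every interval. Each thread has exactly one edge leaving $[t]$, and its other edges lie within $[t]$.

We denote by $\mathcal D_m$ the class of $s$-nestings with neither a comb nor a grid of order $m$.

The class $\mathcal D_m$ is hereditary. A typical grid arises when $m$ symbols are moved back and forth between two stacks $m$ times.

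**Lemma 2.** A nesting with a grid of order $m$ has treewidth at least $m/(s+3)-1$.

*Proof.* For $a\in[m]$, take the union of the $a$-th thread and the $a$-th interval. These $m$ sets are connected and pairwise intersecting, so every tree decomposition has a bag that meets them all. A vertex belongs to at most $s+3$ of them. ∎

**Normal form.** A word is *elementary* if each position is an end of at most one arch. Given $\omega$, we form an elementary word $\hat\omega$ by replacing each position with a factor. The factor has one position for each arch returning there, then one position carrying the letter, then one position for each arch called there. The new positions carry a blank letter. Each factor has length at most $s+1$.

**Lemma 3.** If $\omega$ is a word of $\mathcal D_m$, then $\hat\omega$ is a word of $\mathcal D_{(s+2)m}$.

*Proof.* From a comb of order $3m$ in $\hat\omega$, keep the arches called at $p_1,q_2,p_4,q_5,\dots$. A factor contains at most one arch end of each stack, so the ends of the kept arches lie in distinct factors. They form a comb of order $m$ in $\omega$.

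From a grid of order $(s+2)m$ in $\hat\omega$, keep every $(s+2)$-th interval. Discard the threads whose end outside $[t]$ lies in the same factor as $t$; there are at most $s+1$ of them. Contracting the factors leaves a grid of order $m$ in $\omega$. ∎

## 3 Nested word automata

We use the model of [6], with $s$ matchings instead of two.

**Definition 4.** An *automaton* has a finite set $Q$ of linear states, with initial and final subsets, a finite set $P$ of hierarchical states, and a set of transitions. Its *size* is $|Q|+|P|$.

A run on a word of length $n$ consists of linear states $\ell_0,\dots,\ell_n$ and a hierarchical state on each arch. At each position $t$ it follows a transition. The transition reads $\ell_{t-1}$, the letter, the stacks that call or return at $t$, and the states of the arches returning at $t$. It produces $\ell_t$ and the states of the arches called at $t$. The run accepts if $\ell_0$ is initial and $\ell_n$ is final.

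The automaton is *deterministic* if it has one initial state and the data read by a transition determine the data it produces.

A class $\mathcal C$ is *determinizable* if every automaton agrees with some deterministic automaton on the words of $\mathcal C$. MSO formulas use the letters, the order $<$, and the relations $M_1,\dots,M_s$.

**Theorem 5.** For a hereditary class $\mathcal C$ of $s$-nestings, the following are equivalent.

1. $\mathcal C$ is determinizable.
2. Every MSO sentence agrees with some deterministic automaton on the words of $\mathcal C$.
3. $\mathcal C\subseteq\mathcal D_m$ for some $m$.
4. $\mathcal C$ has bounded treewidth, and its combs have bounded order.

We start with the implication from 1 to 3. The proof of the theorem is completed in Section 5.

**Proposition 6.** For each $s$ there is an automaton $A_s$ with the following property. If a hereditary class is contained in no $\mathcal D_m$, then no deterministic automaton agrees with $A_s$ on its words.

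*Proof.* An edge at a position is named by its *direction*: left, right, or a stack number. A letter consists of:

- an equivalence relation on directions;
- two partial maps from directions to $\{0,1\}$, called *hard* and *soft*;
- a flag *start*, *continue* or *none*.

A *block* is a maximal factor whose flags are *start* followed by any number of *continue*. The automaton $A_s$ guesses a bit for each edge and chooses a block. At every position, it checks that equivalent edges have equal bits and that the hard map is respected. In the chosen block, it also checks the soft maps.

Let $B$ be a deterministic automaton, with state sets $Q$ and $P$, that agrees with $A_s$ on the class.

Suppose that a member has a comb of order $m$. Delete all other arches. For each $a$, use the equivalences to force a common bit on the arch of $p_a$, the linear path from $p_a$ to $q_a$, and the arch of $q_a$. Make the first position a block with empty soft map. Using hard maps, write $x\in\{0,1\}^m$ on the returns $p'_a$ and $y\in\{0,1\}^m$ on the returns $q'_a$. The word is accepted exactly when $x=y$. The states that $B$ puts on the arches of the $q_a$ do not depend on $x$. Hence its linear state after $p'_1$ determines $x$, and $|Q|\ge 2^m$.

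Suppose that a member has a grid of order $m$. Delete the arches that belong to no thread. Force a common bit on each thread, and make the intervals the blocks. Let $X=\{x_1,\dots,x_m\}$ be an $m$-element subset of $\{0,1\}^m$. In the $a$-th interval, use the soft maps to test that the threads carry $x_a$. After $t$, use hard maps to put $y$ on the threads. The word is accepted exactly when $y\in X$. At most $m$ arches are pending at $t$, and their states together with $\ell_t$ must determine $X$. Hence

$$|Q|\,|P|^m\ \ge\ \binom{2^m}{m}\ \ge\ (2^m/m)^m .$$

Both inequalities fail for large $m$. ∎

## 4 Determinization over $\mathcal D_m$

**Theorem 7.** Fix $s$ and $m$.

1. From an MSO sentence $\varphi$, one can construct a deterministic automaton that accepts only models of $\varphi$, and accepts all its models among the words of $\mathcal D_m$.
2. From an automaton of size $n$, one can construct a deterministic automaton of size $2^{n^{O(1)}}$ that agrees with it on the words of $\mathcal D_m$.
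3. $\mathcal D_m$ has bounded treewidth.

By Lemma 3, it suffices to treat elementary words, at the price of increasing $m$. Indeed, sentences about $\omega$ translate to sentences about $\hat\omega$, and automata translate with a polynomial increase in size. Conversely, a deterministic automaton for $\hat\omega$ can be simulated on $\omega$, one factor per transition. Finally, the graph of $\omega$ is a minor of that of $\hat\omega$.

In the rest of this section, words are elementary, and *bounded* means bounded by a computable function of $s$ and $m$.

### Introduction to the construction

We describe the prefix read at time $t$ by a graph $G_t$. It consists of the positions in $[t]$, the edges between them, and additional leaves called *terminals*. Each pending call $p$ is joined to a terminal $\bar p$, which stands for its future return. The position $t$ is joined to a terminal $\infty$, which stands for the next position. Terminals are ordered as their calls are, with $\infty$ last.

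The automaton maintains a partition of $G_t$ into a bounded number of regions, joined by a bounded number of edges, and it knows the MSO type of each region. Since there are unboundedly many terminals, most of them must be hidden inside regions. At a call, the automaton merges some regions and sends their description along the new arch. At the return, it recovers the description and undoes the merge.

For this to work, two things are needed. The merged regions must have few outgoing edges, and no terminal may be required while it is still hidden. Lemmas 8 and 9 provide these two properties. Both use the following restatement of the absence of combs of order $m$.

> **(C)** If $p_1<q_1<\dots<p_m<q_m$ are pending at the same time, with the $p_a$ on one stack and the $q_a$ on another, then $q_m$ returns before $p_1$.

### Small cuts

For a set $Y$ of vertices of $G_t$, let $\partial Y$ be the number of edges leaving $Y$. For a set $Z$ of terminals, a *$Z$-cut* is a vertex set whose terminals are exactly those of $Z$. Let $\kappa_t(Z)$ be the minimum of $\partial Y$ over all $Z$-cuts $Y$.

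**Lemma 8.** Consider a word of $\mathcal D_m$. If membership in $Z$ changes at most $c$ times along the ordered list of terminals, then $\kappa_t(Z)\le cN$, where $N=m(4s^2m)^m$.

*Proof.* Let $Z_\theta$ be the set of terminals of the calls $p\le\theta$. Either $Z$ or its complement is a symmetric difference of at most $c$ such sets. The function $\kappa_t$ is invariant under complement and subadditive under symmetric difference. So it suffices to show that $\kappa_t(Z_\theta)<N$.

Call a path of $G_t$ a *$(t,\theta)$-path* if it goes from a terminal in $Z_\theta$ to a terminal outside $Z_\theta$.

*Claim.* Among any $n\ge2$ edge-disjoint $(t,\theta)$-paths, at least $n/(4s^2m)$ visit the interval $(\theta,t]$ and contain a $(\theta,\theta')$-path, for a common $\theta'$.

Colour a call pending at $\theta$ white if it is still pending at $t$, and black otherwise. Each of our paths starts with the arch of a white call. Follow it until it first leaves $[\theta]$. At most one path leaves by the linear edge. No path leaves by the arch of a white call, since it would then end in $Z_\theta$. So at least $n/2$ paths leave by the arch of a black call. Each of them visits $(\theta,t]$, and its initial part is a path of $G_\theta$ joining a white terminal to a black one.

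Now list the calls pending at $\theta$, and consider the places where a black call is immediately followed by a white call. These two calls are on different stacks, because the older one returns first. If $m$ such places had the same pair of stacks, they would contradict (C). So the colour changes at most $2s^2m$ times along the list. The two ends of each initial part are separated by one of these changes. Let $\theta'$ be the place of a change that separates the most pairs of ends. The corresponding initial parts, reversed if necessary, are $(\theta,\theta')$-paths. This proves the claim.

If $\kappa_t(Z_\theta)\ge N$, Menger's theorem gives $N$ edge-disjoint $(t,\theta)$-paths. Apply the claim $m$ times, each time to the subpaths it has just produced. We obtain $t=\theta_0>\theta_1>\dots>\theta_m$ and $m$ of the original paths, each visiting every interval $(\theta_{a+1},\theta_a]$. Remove the last edge of each path, and read its first edge as an arch leaving $[t]$. This gives a grid of order $m$, a contradiction. ∎

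### A forest on the pending calls

We now define, from left to right, marks on some calls and a forest on the pending calls.

Cut the list of pending calls of stack $j$ just before each marked call. The pieces are the *segments* of stack $j$, and the youngest call of a segment is its *top*. A segment is *complete* if it is not the youngest segment of its stack. It is then followed by a marked call, whose mark is called the *owner* of the segment.

When a call $q$ on stack $j$ is read, two rules are applied.

**Marking.** Suppose that there are a stack $i<j$ and pending calls

$$x_1<y_1<\dots<x_{2m}<y_{2m}<q,$$

with the $x_a$ in the youngest segment of stack $j$ and the $y_a$ on stack $i$. Then $q$ is marked with the least such $i$. Otherwise $q$ is unmarked.

**Adoption.** The call $q$ becomes a root. Among the previous roots, it takes as children:

- (a) the previous pending call of stack $j$, if $q$ is unmarked;
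- (b) for each stack $k>j$, the tops of the complete segments of stack $k$ with owner $j$, except the top of the youngest such segment.

When a root returns, it is removed and its children become roots. Note that a root is the youngest call of its tree.

**Lemma 9.** In a word without combs of order $m$, the following hold at all times.

1. Every call returns before its children. In particular, a call is a root when it returns.
2. There are at most $s^2$ roots.
3. Membership in a given tree changes a bounded number of times along the list of pending calls.

*Proof.* **Witnesses.** Let $\sigma$ be a complete segment, followed by the marked call $q$. Let $x_a,y_a$ be the calls that caused the mark. Applying (C) to

$$y_m<x_{m+1}<\dots<y_{2m-1}<x_{2m}$$

shows that $x_{2m}$ returns before $y_m$. Also, $q$ returns before $x_{2m}$. So $x_1<y_1<\dots<x_m<y_m$ all remain pending as long as $q$ does. We call them the *witnesses* of $\sigma$.

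**Item 1.** This is clear for rule (a). Suppose that $q$ adopts the top of $\sigma$ by rule (b). Some younger complete segment of the same stack as $\sigma$ has the same owner. Let $x_a,y_a$ be its witnesses. The call $q$ is on the same stack as $y_m$, so it returns before $y_m$. By (C), $y_m$ returns before $x_1$. Finally, $x_1$ is either the marked call following $\sigma$ or a younger call of that stack. So $q$ returns before this marked call, and hence before the top of $\sigma$.

This proves item 1. It also shows that $\sigma$ stays complete, with the same owner, as long as $q$ is pending. Consequently, the youngest pending call of a stack is always a root. By rule (a), every call of a segment other than the top is then a child of the next one. In particular, each segment lies within one tree.

**Item 2.** We prove the following.

> **(P)** Let $\sigma<\sigma'<\sigma''$ be complete segments of one stack, with the same owner $i$. Then the top of $\sigma$ has a parent on stack $i$, located between the tops of $\sigma$ and $\sigma''$.

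Let $y$ be the witness $y_1$ of $\sigma''$. It is pending, and it lies between two calls of $\sigma''$. When $y$ was read, $\sigma$ and $\sigma'$ were already complete with owner $i$. So either $y$ adopted the top of $\sigma$, or this top already had a parent. In the second case, the parent came from rule (b), so it was a pending call of stack $i$ older than $y$. In both cases the parent is still pending. This proves (P).

Thus the roots on stack $j$ are the top of the youngest segment and at most two tops for each owner $i<j$. The total is at most $s+s(s-1)=s^2$.

**Item 3.** Colour the given tree black and the other trees white. For stacks $a$ and $b$, let $\lambda(a,b)$ be the largest length of a sequence $x_1<\dots<x_n$ of pending calls of stack $a$ such that:

- all the $x_k$ have the same colour;
- between $x_k$ and $x_{k+1}$ there is a pending call of stack $b$ of the other colour.

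The number of colour changes is at most $2s^2\max_{a,b}\lambda(a,b)+1$. We bound $\lambda(a,b)$ by induction on $a+b$. Since $\lambda(a,b)\le\lambda(b,a)+1$, we may assume $a\ge b$.

A segment contains at most $2m$ of the $x_k$. If $a=b$, it contains at most one, because segments are monochromatic. If $a>b$, a $(2m+1)$-th one would have been marked, and would therefore begin a new segment.

So the $x_k$ meet at least $n/(2m)$ segments, of which at most one is not complete. If none is complete, then $n\le 2m$. Otherwise, choose among them complete segments $\sigma_1<\dots<\sigma_r$ with a common owner $c<a$, where $r\ge(n/(2m)-1)/s$.

By (P), for $k\le r-2$, the top of $\sigma_k$ has a parent $z_k$ on stack $c$, located between the tops of $\sigma_k$ and $\sigma_{k+2}$. This parent has the colour of the $x_k$. Both $\sigma_{k+3}$ and $\sigma_{k+4}$ lie between $z_k$ and $z_{k+4}$, and so does a call of stack $b$ of the other colour. The sequence $z_1,z_5,z_9,\dots$ therefore shows that $\lambda(c,b)\ge(r-2)/4$. By induction, $r$ is bounded, and so is $n$. ∎

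### Construction

Fix a quantifier rank $\rho$. The vertices of $G_t$ are labelled by their letters and marks, and by whether they are terminals. Edges are directed and labelled as linear or by their stack. The order on positions is definable from the linear edges.

A *node* is a set of vertices with a numbering of the edges that leave it, called its *ports*. Its *type* is the rank-$\rho$ MSO theory of the subgraph it induces, with the inner ends of the ports as constants. A *picture* of a vertex set describes a partition of this set into nodes. It records the type of each node, the kind and direction of each port, and which pairs of ports are the same edge. There are finitely many pictures with a given number of nodes and ports.

We use the composition theorem for MSO [4, 14]. From a picture of a set $U$, one can compute the type of any union of its nodes. One can also evaluate on $U$ any formula of rank at most $\rho$ whose free variables denote nodes.

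At time $t$, the linear state is a picture of $G_t$ with three kinds of nodes:

- the singleton $\{\infty\}$;
- for each root, one *closed* node, whose terminals are exactly those of the tree of that root;
- *free* nodes, which contain no terminal.

The initial state has the single node $\{\infty\}$. The root of a closed node is the youngest call whose terminal it contains, so it is MSO-definable from the node. The marking and adoption rules are also MSO-definable. We take $\rho$ at least as large as the rank of $\varphi$ and of the formulas expressing these rules. The automaton can then apply the rules by looking at its state.

On reading position $v=t+1$, the automaton performs four steps.

1. **Open.** If $v$ is the return of a call $p$, check that $p$ is a root, and reject otherwise. Replace the closed node of $p$ by the picture received on the arch. In that picture, $\{\bar p\}$ is a node.

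2. **Extend.** If $v$ is a call, compute its mark and its children. Turn $\infty$ into the position $v$, identifying it with $\bar p$ if $v$ is the return of $p$. Make $\{v\}$ a free node. Add the new terminal $\infty$, and also $\bar v$ if $v$ is a call, as singleton nodes.

3. **Close.** If $v$ is a call, let $Z$ be the set of terminals of its tree. Among the $Z$-cuts that are unions of nodes, choose one, $S$, with $\partial S$ minimum. Number its ports and send its picture, with this numbering, along the arch of $v$. Replace it in the state by a single closed node.

4. **Compress.** Let $k$ be the number of edges leaving the union of the free nodes. Consider the $2^k$ ways of assigning the outer end of each such edge to one of two sides. For each, choose an assignment of the free nodes to the two sides that cuts as few edges as possible. Merge the free nodes that receive the same side in all $2^k$ chosen assignments.

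Step 4 is the construction of [7]. All choices follow a fixed order, and the port numbering of a closed node is never changed. The automaton rejects if its state exceeds a size bound $\beta$, specified below. At the end of the word, it evaluates $\varphi$ on the positions of its picture.

### Proof of correctness

A closed node is not modified until its root returns, so the picture on the arch of the root remains accurate. By induction, as long as the automaton has not rejected, its state is a true picture of $G_t$. Hence it accepts only models of $\varphi$, on any input.

Now consider a word of $\mathcal D_m$. By Lemma 9, the check in step 1 succeeds. We must show that the states remain of bounded size.

Starting from the state, recursively replace each closed node by the picture stored for it. This gives a partition of $G_t$ into *atoms*, in which every terminal is a singleton. A union of atoms is called *atomic*.

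**Lemma 10.** The following invariants hold.

- (I1) For every set $Z$ of terminals, some atomic $Z$-cut $Y$ has $\partial Y=\kappa_t(Z)$.
- (I2) For every closed node $S$, in the state or in a stored picture, every atomic $Y\subseteq S$ containing all terminals of $S$ has $\partial Y\ge\partial S$.

Moreover, the set $S$ chosen in step 3 has $\partial S=\kappa_v(Z)$.

*Proof.* Step 1 does not change the atoms. Steps 2 and 4 change neither the atoms inside closed nodes nor the edges at these atoms, so they preserve (I2).

For (I1) in step 2, take an optimal cut of $G_{t+1}$. It induces a cut of $G_t$, in which the terminals that have become $v$ lie on the side of $v$. Replace the induced cut by an optimal atomic cut of $G_t$ with the same terminals. The result is an atomic cut of $G_{t+1}$ whose cost is no larger.

For (I1) in step 4, take an optimal atomic cut. It assigns sides to the outer ends of the $k$ edges. Replace its restriction to the free nodes by the assignment chosen for these sides. The cost does not increase, the terminals are unchanged, and no merged node is split.

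In step 3, let $Y$ be an optimal atomic $Z$-cut, and let $S'$ be a closed node of the state. The terminals of $S'$ lie all inside $Z$ or all outside $Z$. In the first case, (I2) gives $\partial(Y\cap S')\ge\partial S'$. By submodularity,

$$\partial(Y\cup S')\ \le\ \partial Y+\partial S'-\partial(Y\cap S')\ \le\ \partial Y ,$$

so we may add $S'$ to $Y$. In the second case, the same argument applied to the complement of $Y$ allows us to remove $S'$ from $Y$. The closed nodes of the state are disjoint, and its other nodes are atoms. So some optimal $Z$-cut is a union of nodes, and $\partial S=\kappa_v(Z)$. This also gives (I2) for $S$. ∎

*Proof of Theorem 7.* By Lemmas 8, 9 and 10, every closed node has at most $B$ ports, for a bounded $B$. The state has at most $s^2$ closed nodes, so $k\le s^2B+1$ in step 4. After this step there are at most $2^{2^k}$ free nodes.

Each chosen assignment cuts at most $k$ edges, since one could put all free nodes on the same side. Every edge that remains between two free nodes is cut by some chosen assignment. So at most $k2^k$ such edges remain. The states therefore have bounded size, and we let $\beta$ be this bound. A stored picture is part of a state extended by step 2, so it has bounded size too. This proves item 1.

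For item 2, let $A$ be an automaton of size $n$. Keep only the types needed to maintain the forest; these ignore the letters and do not depend on $A$. In addition, record a set of labellings for each node. It consists of the labellings of the ports by states of $A$ that extend to the inner edges so as to satisfy the transitions at all positions of the node. At the first position of the word, we also require an initial state. These sets can be computed when nodes are merged. At the end, they tell whether some run puts a final state on the edge to $\infty$. Pictures have boundedly many nodes and ports, so there are $2^{n^{O(1)}}$ of them.

For item 3, consider all free nodes created during the run. Each is a single position or a union of boundedly many earlier free nodes, and each has boundedly many ports. At the end of the word, boundedly many of them cover all positions. They thus form a tree under inclusion, after adding a root. Give each inner vertex of this tree a bag containing the ends of the ports of its children. Give each leaf a bag containing its position and the neighbours of that position. This is a tree decomposition of bounded width. ∎

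## 5 Logical characterization

Both combs and grids of order $m$ are MSO-definable. For grids, note that a set of edges is described by $s+1$ sets of positions, since an edge is determined by its left end and its kind. So $\mathcal D_m$ is MSO-definable.

**Theorem 11.** For a language $L$ of words of $\mathcal D_m$, the following are equivalent:

- $L$ is accepted by a deterministic automaton;
- $L$ is accepted by an automaton;
- $L$ is definable in existential MSO;
- $L$ is definable in MSO.

In particular, the set of all words of $\mathcal D_m$ over a given alphabet is accepted by a deterministic automaton. These languages are closed under union, intersection, and complement relative to $\mathcal D_m$.

*Proof.* An accepting run is described in existential MSO by set variables for the states. Conversely, if $\varphi$ defines $L$, the automaton of Theorem 7(1) accepts exactly $L$. The last two statements follow from the definability of $\mathcal D_m$. ∎

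*Proof of Theorem 5.* Condition 3 implies condition 2 by Theorem 7(1). Condition 2 implies condition 1, because automata are MSO-definable. Condition 1 implies condition 3 by Proposition 6. Finally, condition 3 implies condition 4 by Theorem 7(3), and the converse follows from Lemma 2. ∎

## 6 Decision problems

Theorem 5 gives an algorithm that tests whether a proposed restriction admits determinization.

**Proposition 12.** The following problem is decidable. The input consists of $s$, a number $w$, and an MSO sentence $\varphi$ about $s$-nestings. The question is whether the least hereditary class containing all models of $\varphi$ of treewidth at most $w$ is determinizable.

*Proof.* Deleting arches does not increase treewidth and creates no comb. By Theorem 5, we must decide whether the combs of the models of $\varphi$ of treewidth at most $w$ have bounded order.

There is an MSO formula stating that a set $X$ is the set $\{p_1,\dots,p_m\}$ of some comb, for any $m$. Encode graphs of treewidth at most $w$ as terms. The terms that denote a model of $\varphi$ with such a marked set $X$ form a regular tree language, which can be computed [4]. By Parikh's theorem, the possible values of $|X|$ form a computable semilinear set. Its finiteness is decidable. ∎

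## 7 Relation to known classes

In the first three paragraphs, words are elementary, as in the cited works.

**Scope-bounded words.** A context is a factor that uses only one stack. In a $k$-scoped word, each arch spans at most $k$ contexts of its own stack. The first arch of a comb of order $m$ spans at least $m$ such contexts, so combs have order at most $k$. Treewidth is bounded [5, 12]. Theorem 5 therefore recovers the determinization results of [9, 11] for words in which all calls and returns are matched.

**Phase-bounded and ordered words.** A word has $k$ phases if it splits into $k$ factors, each with returns on only one stack. A word is ordered if stack $j$ returns only when stacks $1,\dots,j-1$ have no pending call. For $k,s\ge2$, both classes contain combs of every order, so neither is determinizable. Their mirror images behave differently.

**Corollary 13.** For all $s$ and $k$, the mirror images of $k$-phase words form a determinizable class, and so do the mirror images of ordered words.

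*Proof.* Both classes are hereditary. They have bounded treewidth by [13], since mirroring preserves the graph. In the first class, the calls split into $k$ factors, each using one stack, whereas a comb of order $m$ needs $2m$ such factors. In the second class, a call on stack $j$ requires that no lower stack has a pending call. This excludes combs of order 2. ∎

**Recursive crossings.** The two kinds of brackets below belong to different stacks. Consider the words generated by

$$D\ \to\ \varepsilon\ \mid\ D\,D\ \mid\ (\,D\,[\,D\,)\,D\,] .$$

Each arch crosses exactly one other arch, so there is no comb of order 2. The derivation tree gives a decomposition of bounded width, because each factor derived from $D$ is attached by at most two edges. By Lemma 2 and Theorem 7, this class is determinizable. Neither it nor its mirror image is scope-bounded, phase-bounded or ordered.

**Wave words.** The 2-wave words of [6] are determinizable, yet they contain combs of every order. Take $n$ nested waves on $a^nb^nc^nd^n$. Keep the first top arch of every odd wave and the support arch of every even wave. These arches form a comb of order $\lfloor n/2\rfloor$. So heredity cannot be dropped from Theorem 5, and the hereditary closure of the class of 2-wave words is not determinizable. In particular, the result of [6] is not a special case of ours.

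## 8 Conclusion

For hereditary classes, combs and grids are the only obstructions to determinization. Every determinizable hereditary class lies in some $\mathcal D_m$, where deterministic automata capture MSO.

We have not classified the classes that are not hereditary. There, other arches may carry information across a comb, as happens in wave words, so a characterization would have to measure this flow of information. We have also made no attempt to optimize the dependence of the construction on $s$ and $m$.
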